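\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip{\sl Proof.}\ }

\title{A stable homological estimate for the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract} We strengthen the homological lower bounds for the Thurston norm due to V. Turaev and S. Friedl. Their bounds require the twisted Alexander module to be a torsion module. Ours allows this module to have any rank smaller than the dimension of the representation, and this range is optimal. For irreducible 3-manifolds the new bound is exact for all sufficiently faithful unitary representations. No bound read off from the Alexander modules alone has this property.

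{\bf AMS Classification} 57K31, 57K14, 57M10

{\bf Keywords} 3-manifolds, Thurston norm, skew fields, twisted Alexander modules, finite coverings

\sect{Introduction}

We strengthen V. Turaev's homological lower bound for the Thurston norm [Tu2] and its extension by S. Friedl [Fr]. The new bound holds under a weaker hypothesis, is at least as large as theirs whenever both apply, and becomes an equality once the coefficients are sufficiently faithful.

Throughout, $M$ is a compact connected oriented 3-manifold whose boundary is empty or consists of tori, and $\pi=\pi_1(M)$. (Other boundaries are discussed in Sect. 7.) A {\it surface} in $M$ is compact, oriented and properly embedded, and its boundary circles are non-contractible in $\partial M$. For a surface $Y$ with components $Y_i$, put $\chi_-(Y)=\sum_i\max(-\chi(Y_i),0)$. The Thurston norm $\|\psi\|$ of $\psi\in H^1(M)=H^1(M;\Z)$ is the least value of $\chi_-$ on surfaces dual to $\psi$, see [Th].

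Let $K$ be a skew field with an automorphism $\alpha$, and let $\Lambda=K[t^{\pm1};\alpha]$ be the ring of Laurent polynomials in which $at=t\alpha(a)$ for $a\in K$. A representation $\varphi:\pi\to GL_d(\Lambda)$ is {\it compatible} with a non-zero class $\psi$ if $\varphi(\gamma)\in t^{\psi(\gamma)}GL_d(K)$ for all $\gamma\in\pi$. Denote by $r$ the rank over $\Lambda$ of the twisted Alexander module $H_1(M;\Lambda^d)$. If $r=0$, then all the modules $H_i(M;\Lambda^d)$ have finite rank over $K$, and
\[
d\,\|\psi\|\ \ge\ \delta,\qquad\text{where}\quad \delta=\sum_i(-1)^{i+1}\rk_K H_i(M;\Lambda^d). \tag{0.1}
\]
For $d=1$ this is the main theorem of [Tu2], which contains the inequalities of McMullen [McM], Cochran [Co] and Harvey [Har]. For general $d$ it is due to Friedl and Kim [FK1] in the commutative case and to Friedl [Fr] in general. For irreducible $M$ other than a solid torus, suitably chosen coefficients make (0.1) an equality. This was shown by Friedl and Vidussi [FV3] and Friedl and Nagel [FN]; see Friedl and L\"uck [FL] for an $L^2$-version.

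The coefficients have to be chosen with care, because the hypothesis $r=0$ is fragile. If $\psi$ is not fibered, then it fails for the regular representation of every sufficiently deep finite quotient of $\pi$, see [FV2]. For $r>0$ there are estimates in terms of the torsion submodule of $H_1(M;\Lambda^d)$, with a correction depending on the components of a norm minimizing surface, see [Tu2, Sect. 3.3], [Har], [FK1]. We shall see that the torsion submodule may carry no information even for arbitrarily faithful coefficients.

Our estimate uses an auxiliary surface $Y$ dual to $\psi$, which may be compressible and far from minimal. We call $Y$ {\it admissible} if every component of $M\backslash Y$ is adjacent both to the positive and to the negative side of $Y$. Any surface with connected complement is admissible, and any surface dual to $\psi$ becomes admissible after deleting some components. The infinite cyclic covering $\hat M\to M$ determined by $\psi$ is a stack of copies $N_i$, $i\in\Z$, of $M$ cut along $Y$. The representation $\varphi$ determines a local system $V$ of rank $d$ over $K$ on $\hat M$ such that $H_*(\hat M;V)=H_*(M;\Lambda^d)$. Put $A_k=\bigcup_{i\le k}N_i$ and
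\[
\beta_k=\rk_K H_2(A_k,A_0;V)\quad(k\ge1),\qquad
\kappa=\rk_K\Ker\big(H_1(A_0;V)\to H_1(\hat M;V)\big).
\]
Define $\kappa'$ like $\kappa$, using $\bigcup_{i>0}N_i$ in place of $A_0$. All these numbers are finite.

\sub{Theorem 1.} {\sl Let $Y$ be an admissible surface dual to a primitive class $\psi\in H^1(M)$, and let $\varphi:\pi\to GL_d(\Lambda)$ be compatible with $\psi$.

(a) For every $k$ such that $\beta_k<dk$,
\[
\|\psi\|\ \ge\ -\chi(Y)-2\lfloor\beta_k/d\rfloor. \tag{0.2}
\]

(b) Such a $k$ exists if and only if $r<d$. In this case
\[
\|\psi\|\ \ge\ -\chi(Y)-\frac{2\kappa}{d-r}. \tag{0.3}
\]

(c) If $r=0$, then $\kappa-\kappa'$ does not depend on $Y$, and}
\[
d\,\|\psi\|\ \ge\ \delta+|\kappa-\kappa'|. \tag{0.4}
\]

Part (c) contains (0.1). The extra term can be arbitrarily large already for $d=1$ and $K=\Q$. For knots, (0.4) shows that Kitayama's lower bound for the free genus [Ki] is a lower bound for the genus. This answers a question of Friedl and Vidussi [FV1].

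The next two theorems concern the sharpness of (0.2). In them $K$ is commutative, $\alpha$ is the identity, and $\varphi(\gamma)=t^{\psi(\gamma)}\rho(\gamma)$ for a representation $\rho:\pi\to GL_d(K)$. We call $e=(-\chi(Y)-\|\psi\|)/2$ the {\it excess} of $Y$.

\sub{Theorem 2.} {\sl Let $M$ be irreducible and not a solid torus. For every $\varepsilon>0$ there is a subgroup $\pi_\varepsilon\subset\pi$ of finite index with the following property. For every representation $\rho$ induced from $\pi_\varepsilon$, over any commutative field, every admissible surface $Y$ dual to a primitive class, and every $k\ge1$,
\[
\min(k,e)\ \le\ \beta_k/d\ \le\ e+\varepsilon(k+e). \tag{0.5}
\]
In particular, if $e<k\le 1/(2\varepsilon)$, then $\beta_k<dk$ and (0.2) is an equality.}

\sub{Theorem 3.} {\sl Let $M$ be irreducible and not a solid torus, and let $Y$ be an admissible surface dual to a primitive class $\psi$. Suppose that $Y$ is a subcomplex of a triangulation of $M$ with $\ell$ triangles. Take any integer $k>-\chi(Y)/2$ and put $L=(3\ell)^{5k\ell}$. Let $\rho:\pi\to U(d)$ be a representation such that $|\tr\rho(\gamma)|\le 4^{-L}d$ for all $\gamma\ne1$ freely homotopic to edge loops of length $\le L$. Then $\beta_k<dk$ and}
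\[
\|\psi\|=-\chi(Y)-2\lfloor\beta_k/d\rfloor .
\]

Theorem 3 applies, for instance, to all but finitely many terms of any tower of finite regular coverings of $M$ whose groups intersect trivially. Theorem 2 with $k=1$ and $\varepsilon=1/2$ gives a single representation which tests all admissible surfaces in all primitive classes: $Y$ is norm minimizing if and only if $\beta_1<d$. The closest earlier results are the tautness criteria of Friedl and Kim [FK2], who require $\beta_1=0$ for a suitable unitary representation, and of Herrmann [Her], who requires the vanishing of the $L^2$-analogue of $\beta_1$.

One would like to go further in two ways: to drop the condition $r<d$, and to replace the numbers $\beta_k$ by invariants of the modules $H_*(M;\Lambda^d)$. Neither is possible.

\sub{Theorem 4.} {\sl (a) For any integers $d\ge1$, $0\le r\le d$ and $e\ge0$, there are $M,\psi,Y,\varphi$ as in Theorem 1 with these values of $d$ and $r$ such that $\|\psi\|=0$, $\chi(Y)=-2e$ and $\kappa=(d-r)e$. If $r=d$, then moreover $\beta_k=dk$ for all $k$.

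(b) For every $g\ge2$ there are a closed irreducible $M$ and a primitive class $\psi$ with $\|\psi\|=2g-2$ which have the following property. For every finite set $\Gamma\subset\pi\backslash\{1\}$ and every $\eta>0$, there is a representation $\rho:\pi\to U(d)$ with finite image such that $|\tr\rho(\gamma)|\le\eta d$ for all $\gamma\in\Gamma$, and $H_*(M;\Lambda^d)=0$.}

\bigskip
By (a), the coefficient $2/(d-r)$ in (0.3) is optimal for all $r<d$, and (0.2) becomes false if we allow $\beta_k=dk$. For the representations in (b), any lower bound depending only on $d$ and $H_*(M;\Lambda^d)$ is at most $0$, since vanishing modules occur for every $d$ on the 3-torus. For the same representations, with $\Gamma$ large and $\eta$ small, (0.2) gives the exact value $2g-2$.

Sections 1 and 2 contain the geometric and the algebraic lemmas. Theorems 1--4 are proved in Sections 3--6, respectively. Section 7 treats special cases and compares them with earlier inequalities.

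\sect{1. Surfaces and halves of the infinite cyclic covering}

\sub{1.1. Halves.} Let $Y$ be a surface dual to a non-zero class $\psi$, not necessarily primitive. Let $N$ be $M$ cut along $Y$. Its boundary contains two copies of $Y$: the {\it bottom} $Y^-$, along which the positive normal points into $N$, and the {\it top} $Y^+$. In $\hat M$ the top of $N_i$ is glued to the bottom of $N_{i+1}$. Let $\tau$ be the deck transformation with $\tau N_i=N_{i+1}$. Note that $\hat M$ has no compact components.

A {\it half} is a 3-dimensional submanifold $B\subset\hat M$, closed as a subset, such that $A_{-n}\subset B\subset A_n$ for some $n$ and the frontier $\Fr B$ is a surface in $\hat M$. This notion does not depend on $Y$. We call the $A_k$ the halves of $Y$. Denote by $B'$ the closure of $\hat M\backslash B$. We write $B<C$ if $B\subset C\backslash\Fr C$, and $B\le C$ if $B<C$ or $B=C$.

If $B<C$, then the boundary of the compact 3-manifold $C\cap B'$ consists of $\Fr B$, $\Fr C$, annuli and tori. Hence
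\[
\chi(C,B)=\tfrac12\big(\chi(\Fr C)-\chi(\Fr B)\big). \tag{1.1}
\]
If $A_0<B<A_1$, then $\Fr B$ projects homeomorphically onto a surface $\bar Y\subset M$ dual to $\psi$, whose halves are the $\tau^kB$. We then say that $\bar Y$ {\it follows} $Y$. By (1.1), $\chi(\bar Y)-\chi(Y)$ is even.

\sub{1.2. Admissible halves.} Call a half $B$ {\it admissible} if neither $B$ nor $B'$ has a compact component. A surface is admissible if and only if its halves are. Indeed, a component of $N_0$ missing the bottom is a compact component of $A_0$. Conversely, given a compact component of $A_0$, take a component of some $N_i$ contained in it with $i$ minimal; it misses the bottom. The same applies to $A_0'$ and the top.

Any half $B$ can be {\it cleaned}: first delete its compact components, and then add the compact components of the closure of the new complement. The result is an admissible half whose frontier is a union of components of $\Fr B$. If $Y$ is admissible, then cleaning preserves the condition $A_0<B<A_1$.

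\sub{1.3. Lemma.} {\sl Let $\Sigma$ be a component of an admissible surface $Y$ dual to $\psi$. Suppose that $\psi$ vanishes on a component $U$ of $M\backslash\Sigma$. Then $\Sigma$ is non-separating. If $\psi$ is primitive, then $Y=\Sigma$.}

\pf There is an integer valued function $h$ on the set of components of $U\backslash Y$ which increases by $1$ when we cross $Y\cap U$ in the positive direction. By admissibility, a component where $h$ is minimal is adjacent to the positive side of $\Sigma$, and one where $h$ is maximal is adjacent to the negative side. Thus $U=M\backslash\Sigma$, and $\psi$ is dual to $n\Sigma$ with $n=1+\max h-\min h$. If $\psi$ is primitive, then $h$ is constant and $Y\cap U=\emptyset$.

\sub{1.4. Lemma.} {\sl Let $Y$ be a compressible admissible surface without sphere and disc components. Then $Y$ is followed by an admissible surface $\bar Y$ with $\chi(\bar Y)\ge\chi(Y)+2$.}

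\pf Lift a compressing disc $D$ to $N_1$. By symmetry we may assume that $\partial D$ lies in the bottom. Let $B$ be a thin regular neighborhood of $A_0\cup D$. Then $\chi(\Fr B)=\chi(Y)+2$, and $B$ has no compact components. If $B'$ has none, we are done.

Otherwise $D$ separates its component of $N_1$, and $B'$ has exactly one compact component $P$. The circle $\partial D$ then separates its component of $Y$, so the compression creates two new components. Neither is a sphere, because $\partial D$ bounds no disc in $Y$. The frontier of $P$ consists of one of them and of copies of other components of $Y$. Hence $2\chi(P)=\chi(\Fr P)\le1$, and so $\chi(\Fr P)\le0$. The admissible half $B\cup P$ gives the required surface.

\bigskip
Consider the following condition on $(M,\psi)$:

\medskip
$(*)$ {\sl for every surface $\Sigma\subset M$ which is a sphere or a disc, $\psi$ vanishes on some component of $M\backslash\Sigma$.}

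\medskip\noindent
The next lemma is a form of the cut-and-paste argument in the infinite cyclic covering due to Scharlemann and Thompson [ST] and Kakimizu [Ka]; compare also [Ga, Sect. 3].

\sub{1.5. Lemma.} {\sl Let $\psi$ be primitive and satisfy $(*)$. Every admissible surface $Y$ dual to $\psi$ with $-\chi(Y)>\|\psi\|$ is followed by an admissible surface $\bar Y$ with $\chi(\bar Y)\ge\chi(Y)+2$.}

\pf By parity it suffices to achieve $\chi(\bar Y)>\chi(Y)$. Since $\chi(Y)<0$, Lemma 1.3 shows that $Y$ has no sphere or disc components. By Lemma 1.4 we may assume that $Y$ is incompressible.

Take a surface $Z$ dual to $\psi$ with $\chi_-(Z)=\|\psi\|$. Joining adjacent oppositely oriented boundary circles by annuli does not increase $\chi_-$, so we may assume that $Z$ misses the boundary tori on which $\psi$ vanishes. On the other tori $\partial Z$ and $\partial Y$ have the same slope. Thus we may assume that $\partial Z\cap\partial Y=\emptyset$ and that $Z$ meets $Y$ transversely in as few circles as possible. No circle of $Y\cap Z$ bounds a disc in $Y$, since surgery of $Z$ along an innermost such disc would remove a circle without increasing $\chi_-$. As $Y$ is incompressible, no circle of $Y\cap Z$ bounds a disc in $Z$ either.

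Suppose that $Z$ has a non-separating component $\Sigma$ which is a sphere or a disc. It is disjoint from $Y$. By $(*)$ and primitivity, it is dual to $\psi$ for one of its orientations. Let $C$ be the half of $\Sigma$ with $\Fr C\subset N_1$. Each component of $A_0$ is non-compact, so it meets $C$ and therefore lies in $C$. Similarly $A_1'\subset C'$. Thus $\Sigma$ follows $Y$, and we take $\bar Y=\Sigma$.

Otherwise all sphere and disc components of $Z$ are null-homologous, and we delete them. Now $\chi(Z)=-\|\psi\|>\chi(Y)$. Let $C_j=\tau^jC_0$ be the halves of $Z$. Let $A^-$ be $A_0$ with a thin collar added, and let $A^+$ be $A_1$ with a thin collar removed. The halves
\[
B_j=A^-\cup(C_j\cap A^+),\qquad j\in\Z,
\]
satisfy $A_0<B_j<A_1$. Put $y_j=\chi(C_j\cap\Fr A_0)$. Then $\chi(C_j\cap\Fr A_1)=y_{j-1}$, and therefore
\[
\chi(\Fr B_j)-\chi(Y)=y_{j-1}-y_j+\chi(N_1\cap\Fr C_j).
\]
We have $y_j=0$ for $j\ll0$ and $y_j=\chi(Y)$ for $j\gg0$. The surfaces $N_1\cap\Fr C_j$ together form a copy of $Z$ cut along $Y\cap Z$. Hence the sum of these differences over all $j$ equals $\chi(Z)-\chi(Y)>0$, and $\chi(\Fr B_j)>\chi(Y)$ for some $j$.

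The surface $\Fr B_j$ is glued along circles from pieces into which $Y\cap Z$ cuts $Y$ and $Z$. None of these pieces is a disc or a sphere, so all components of $\Fr B_j$ have $\chi\le0$. Consequently cleaning $B_j$ does not decrease the Euler characteristic of its frontier, and it yields the required surface.

\sect{2. Twisted homology of halves}

\sub{2.1. The local system $V$.} Let $\varphi$ be compatible with $\psi\ne0$. We have $\Lambda^d=\bigoplus_jt^jK^d$, and $\varphi(\gamma)$ maps $t^jK^d$ onto $t^{j+\psi(\gamma)}K^d$ by an isomorphism of right $K$-modules. Therefore the local system $\Lambda^d$ on $M$ is the direct image of a local system $V$ of right $K$-modules of rank $d$ on $\hat M$. When $\varphi=t^\psi\rho$, this is the pull-back of $\rho$. Unless indicated otherwise, homology is taken with coefficients in $V$, and we write $h_i=\rk_KH_i$.

Let $B<C$ be admissible halves. Every component of $C\cap B'$ meets both $\Fr B$ and $\Fr C$. So, up to homotopy, $C$ is obtained from $B$ by attaching finitely many cells of dimensions $1$ and $2$. Hence
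\[
H_0(C,B)=H_3(C,B)=0,\qquad h_2(C,B)-h_1(C,B)=d\,\chi(C,B). \tag{2.1}
\]
For admissible halves $B\le C\le D$, the exact sequence of the triple now gives
\[
h_2(C,B)\le h_2(D,B),\qquad h_1(D,C)\le h_1(D,B). \tag{2.2}
\]
For admissible $Y$ we have $\chi(A_k,A_0)=0$ by (1.1), so that $\beta_k=h_1(A_k,A_0)$.

Right multiplication by one of the elements $t^{\pm1}$ covers $\tau^{-1}$. Denote this element by $z$, and let $\Lambda_+\subset\Lambda$ be the subring generated by $K$ and $z$. The cellular chain complex $C_*(A_0;V)$ is a finitely generated free right $\Lambda_+$-complex. Its subcomplex $C_*(A_{-k};V)$ is the image of $z^k$, and inverting $z$ gives $C_*(M;\Lambda^d)$. The ring $\Lambda_+$ is a left and right principal ideal domain. Every finitely generated $\Lambda_+$-module $H$ is a direct sum of a free module and a module of finite rank over $K$, see [Ja, Ch. 3]. If the free summand has rank $m$, then
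\[
\rk_K\Coker(z^k|H)-\rk_K\Ker(z^k|H)=mk. \tag{2.3}
\]

\sub{2.2. Lemma.} {\sl Let $Y$ be admissible. The $\Lambda$-module $H_2(M;\Lambda^d)$ has rank $r$, and
\[
\beta_k=rk+\rk_K\Ker\big(z^k|H_1(A_0)\big).
\]
In particular $rk\le\beta_k\le rk+\kappa$, with equality on the right for large $k$, and $\beta_k\le k\beta_1$.}

\pf By (2.1), $z$ is surjective on $H_0(A_0)$ and injective on $H_2(A_0)$. By (2.3), $H_0(A_0)$ is then a torsion module on which $z$ is bijective. Also $H_3(A_0)=0$. Since $\chi(M)=0$, the $\Lambda_+$-modules $H_1(A_0)$ and $H_2(A_0)$ have the same rank, and this rank is $r$. The exact sequence of the pair $(A_0,A_{-k})$ gives
\[
\beta_k=\rk_K\Coker\big(z^k|H_2(A_0)\big)+\rk_K\Ker\big(z^k|H_1(A_0)\big).
\]
The first term equals $rk$ by (2.3). The remaining claims follow, because the kernel of $H_1(A_0)\to H_1(\hat M)$ is the union of the kernels of the $z^k$.

\bigskip
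Thus the sequence $(\beta_k)$ records $r$ and the sizes of the nilpotent Jordan blocks of $z$ on $H_1(A_0)$. These data are akin to the bar codes of circle valued maps, cf. [BD].

\sub{2.3. Lemma.} {\sl Suppose that $r=0$ and $Y$ is admissible. Then
\[
\delta+\kappa+\kappa'=-d\,\chi(Y), \tag{2.4}
\]
and the numbers $2\kappa+d\chi(Y)$ and $2\kappa'+d\chi(Y)$ do not depend on $Y$.}

\pf All $H_i(A_0)$ have finite rank over $K$. So $H_i(\hat M)$ is the quotient of $H_i(A_0)$ by the elements killed by powers of $z$. By the previous proof there are no such non-zero elements for $i\ne1$. Hence the Euler characteristic of $H_*(A_0)$ equals $-\delta-\kappa$. Similarly that of $H_*(A_0')$ equals $-\delta-\kappa'$. The Mayer--Vietoris sequence of $\hat M=A_0\cup A_0'$ gives (2.4).

Let $\bar Y$ be another admissible surface dual to $\psi$, with the corresponding number $\bar\kappa$, and let $B>A_0$ be one of its halves. The exact sequence of $(B,A_0)$ and (1.1) give $\kappa-\bar\kappa=d\chi(B,A_0)=d(\chi(\bar Y)-\chi(Y))/2$. The argument for $\kappa'$ is symmetric.

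\sub{2.4. Lemma.} {\sl If $r<d$, then $(M,\psi)$ satisfies $(*)$.}

\pf Let $\Sigma$ be a sphere. The module $H_2(\Sigma;\Lambda^d)=\Lambda^d$ cannot inject into the module $H_2(M;\Lambda^d)$ of rank $r$. Therefore $H_3(M,\Sigma;\Lambda^d)\ne0$. This means that some component $X$ of $M$ cut along $\Sigma$ misses $\partial M$ and that $\varphi(\pi_1(X))$ fixes a non-zero vector of $\Lambda^d$. Comparing degrees in $t$, we see that $\psi|_X=0$.

Now let $D$ be a disc whose boundary is non-contractible on a torus $\Theta\subset\partial M$. The frontier of a regular neighborhood of $\Theta\cup D$ is a sphere. The neighborhood meets $\partial M$, so $\psi$ vanishes on its complement. This complement carries the fundamental group of $M\backslash D$.

\sect{3. Proof of Theorem 1}

\sub{3.1.} Suppose that $\beta_k<dk$. Then $r<d$ by Lemma 2.2, and $(*)$ holds by Lemma 2.4. Starting from $Y^{(0)}=Y$, apply Lemma 1.5 as long as $-\chi(Y^{(i)})>\|\psi\|$. We obtain admissible surfaces $Y^{(0)},\dots,Y^{(j)}$, each following the previous one, with $-\chi(Y^{(j)})\le\|\psi\|$. They have halves $B^{(i)}$ such that $B^{(0)}=A_0$ and $B^{(i)}<B^{(i+1)}<\tau B^{(i)}$. By induction and (1.1),
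\[
A_0\le B^{(i)}\le A_i,\qquad \chi(B^{(i)},A_0)\ge i. \tag{3.1}
\]
For $i\le\min(j,k)$, formulas (2.1) and (2.2) give
\[
di\ \le\ d\,\chi(B^{(i)},A_0)\ \le\ h_2(B^{(i)},A_0)\ \le\ \beta_k\ <\ dk .
\]
This excludes $i=k$. Hence $j<k$, and we may take $i=j$. The integer $\chi(B^{(j)},A_0)$ is therefore at most $\lfloor\beta_k/d\rfloor$, and
\[
\|\psi\|\ \ge\ -\chi(Y^{(j)})\ =\ -\chi(Y)-2\chi(B^{(j)},A_0)\ \ge\ -\chi(Y)-2\lfloor\beta_k/d\rfloor .
\]
This proves (a). In terms of the excess, it shows that for all $k$,
\[
\min(k,e)\le\lfloor\beta_k/d\rfloor. \tag{3.2}
\]

\sub{3.2.} The first claim of (b) follows from $rk\le\beta_k\le rk+\kappa$. Let $r<d$. Inequality (0.3) says that $(d-r)e\le\kappa$, which is clear if $e\le0$. If $e>0$, take $k=\lceil e\rceil$. By (3.2), $\lfloor\beta_k/d\rfloor\ge k$. Thus $dk\le\beta_k\le rk+\kappa$, and $(d-r)e\le(d-r)k\le\kappa$.

Let $r=0$. By Lemma 2.3, $\kappa-\kappa'$ does not depend on $Y$, and (0.3) becomes $d\|\psi\|\ge\delta+\kappa'-\kappa$. Replacing $\psi,Y,t,\alpha$ by $-\psi,-Y,t^{-1},\alpha^{-1}$ interchanges $\kappa$ and $\kappa'$. This proves (c).

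\sect{4. Proof of Theorem 2}

In this section $M$ is irreducible and not a solid torus, and $K$ is commutative. Then $\partial M$ is incompressible and $(*)$ holds for every $\psi$. By Lemma 1.3, admissible surfaces have no sphere or disc components. Call an admissible surface $Z$ dual to a non-zero class $\psi$ {\it minimal} if $-\chi(Z)=\|\psi\|$. We write $\beta_k(Z;\rho)$ when the surface and the representation need to be specified. By excision, $\beta_1(Z;\rho)=h_1(N,Z^-)$, where $N$ is $M$ cut along $Z$.

\sub{4.1. Reduction to minimal surfaces.} The left inequality in (0.5) follows from (3.2). The sequence of surfaces in Sect. 3.1 was constructed using only $(*)$, and it now ends with a minimal surface $Z$. So $e$ is a non-negative integer, and by (3.1) some half $C$ of $Z$ satisfies $A_0\le C\le A_e$. Put $C_i=\tau^iC$. Then $C_{-e}\le A_0<A_k\le C_k$ and $\chi(C_k,A_0)=e$. By (2.1), (2.2) and Lemma 2.2,
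\[
\beta_k(Y;\rho)\le h_2(C_k,A_0)=de+h_1(C_k,A_0)\le de+h_1(C_k,C_{-e})\le de+(k+e)\beta_1(Z;\rho).
\]
To obtain (0.5), it therefore suffices to find $\pi_\varepsilon$ such that
\[
\beta_1(Z;\rho)\le\varepsilon d\quad\text{for all minimal $Z$ and all $\rho$ induced from $\pi_\varepsilon$.} \tag{4.1}
\]
The last claim of the theorem then follows, since $e\le\beta_k/d<e+1\le k$ for $e<k\le1/(2\varepsilon)$.

The Thurston norm is multiplicative under finite coverings [Ga, Cor. 6.13], so the preimage $\tilde Z$ of a minimal surface $Z$ in a finite covering is minimal. If $\rho$ is induced from a representation $\sigma$ of the group of this covering, then $\beta_1(Z;\rho)=\beta_1(\tilde Z;\sigma)$ by Shapiro's lemma. In proving (4.1) we may thus replace $M$ by any finite covering.

We say that $\xi\in H^1(M)$ is a {\it fibered direction} at $\psi$ if $\xi$ and all classes $n\psi+\xi$ with $n$ large are induced by fibrations $M\to S^1$. Part (a) of the next lemma is essentially the argument of [FV3]. The point of part (b) is that the bound depends on neither $\psi$ nor $Z$.

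\sub{4.2. Lemma.} {\sl Let $\xi$ be a fibered direction at $\psi\ne0$, and let $\sigma:\pi\to GL_u(K)$ be any representation.

(a) Let $s$ be a new variable. For the representation $s^\xi\sigma$ over the field $K(s)$ and the class $\psi$, we have $r=0$ and $\delta=u\|\psi\|$.

(b) Every minimal surface $Z$ dual to $\psi$ satisfies $\beta_1(Z;\sigma)\le u\|\xi\|$.}

\pf (a) Define the span of a non-zero rational function as the span of its numerator minus the span of its denominator. The Reidemeister torsion is the alternating product of the orders of the homology modules [Tu1, Theorem 4.7], so its span is the alternating sum $\delta$.

For a fibered class $\theta$, the infinite cyclic covering is the product of the fiber and a line, and the fiber is norm minimizing [Th]. So the chain complex of $M$ twisted by $y^\theta\sigma$ is acyclic over $K(y)$, and its torsion has span $u\|\theta\|$. Apply this to $\theta=n\psi+\xi$. It follows that the complex twisted by $t^\psi s^\xi\sigma$ is acyclic over $K(s,t)$, that is, $r=0$. Its torsion $\Delta(s,t)$ is an alternating product of non-zero minors [Tu1, Theorem 2.2]. For large $n$ these minors stay non-zero under the substitution $s=y$, $t=y^n$, and $\Delta(y,y^n)$ has span $n\delta+O(1)$. This span equals $u\|n\psi+\xi\|=nu\|\psi\|+O(1)$. Hence $\delta=u\|\psi\|$.

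(b) If $\psi$ is a rational multiple of $\xi$, then $\psi$ is fibered. For $\sigma$ itself we then have $r=0$ and $\delta=u\|\psi\|$, so $\beta_1(Z;\sigma)=0$ by (2.4) and Lemma 2.2. Assume from now on that $\psi$ is not a rational multiple of $\xi$.

Let $A_k$ be the halves of $Z$. Put $R=K[s^{\pm1}]$, and let $R^u$ be the local system given by $s^\xi\sigma$. By (a), (2.4) and Lemma 2.2, the $R$-module $H_2(A_0,A_{-1};R^u)$ is torsion. It is a submodule of a free module, because the pair has a model with cells of dimensions $1$ and $2$ only. So it is zero, and $z$ is injective on $H=H_1(A_0;R^u)$. On the finitely generated $R[z]$-module $H_0(A_0;R^u)$, the map $z$ is surjective and hence injective. Therefore
\[
H_1(A_0,A_{-1};R^u)=H/zH .
\]

The module $H$ embeds in $H[z^{-1}]=H_1(M;K[s^{\pm1},t^{\pm1}]^u)$. As a $K[t^{\pm1}]$-module, the latter is $H_1(F;K[t^{\pm1}]^u)$, where $F$ is the fiber of $\xi$. Since $\psi$ is non-zero on each component of $F$, the homology of $F$ in degrees $0$ and $2$ is torsion. So $H[z^{-1}]$ has rank $-u\chi(F)=u\|\xi\|$ over $K[t^{\pm1}]$.

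Elements of $H$ which are linearly independent over $K$ modulo $zH$ are linearly independent over $K[z]$. Indeed, a non-trivial relation could be divided by the largest possible power of $z$ and then reduced modulo $z$. Hence $\dim_KH/zH\le u\|\xi\|$. Finally $H_0(A_0,A_{-1};R^u)=0$, so the first homology of $(A_0,A_{-1})$ twisted by $\sigma$ is the quotient of $H/zH$ by $s-1$. This proves (b).

\sub{4.3. Manifolds other than closed graph manifolds.} For such $M$ there is a finite covering $M_0$ in which the pull-back of every class of $H^1(M)$ is a limit of fibered real classes. This is Agol's theorem [Ag] combined with the work of Agol, Wise, Przytycki--Wise and Liu; see [FV3, Sect. 5] and [AFW]. The fibered classes form finitely many open convex cones [Th]. Choosing an integral class in each, we get a finite set $\Xi\subset H^1(M_0)$ containing a fibered direction at every non-zero class pulled back from $M$. Such $M_0$ and $\Xi$ also exist when $M$ is covered by a torus bundle, since all non-zero classes of a torus bundle are fibered by Stallings' theorem.

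Choose $m$ with $\|\xi\|\le\varepsilon m$ for all $\xi\in\Xi$. Let $p:M_1\to M_0$ be the covering with group $H_1(M_0;\Z/m)$, and put $\pi_\varepsilon=\pi_1(M_1)$. The classes $p^*\xi/m$ are integral, have norm at most $\varepsilon\deg p$, and include a fibered direction at every non-zero class pulled back from $M$. Suppose that $\rho$ is induced from a representation of $\pi_\varepsilon$ of dimension $u$. Lemma 4.2(b), applied to $M_1$, gives $\beta_1(Z;\rho)\le u\varepsilon\deg p\le\varepsilon d$.

\sub{4.4. Closed graph manifolds.} As in [FN], we use coefficients which are non-trivial along the Seifert fibers. By Sect. 4.3 we may assume that $M$ is not covered by a torus bundle. After passing to a finite covering, $M$ is cut by a possibly empty family of incompressible tori into oriented circle bundles $M_v\to S_v$ over oriented surfaces with $\chi(S_v)<0$, and the fibers on the two sides of each torus are not isotopic; see [KL, Lemma 2.1] and [AFW].

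The group $\pi$ is residually finite [AFW]. So for each $m$ it has a normal subgroup $\pi'$ of finite index modulo which all the fibers have order at least $m$. If $\rho$ is induced from $\pi'$, then $h_0=h_1\le d/m$ for each fiber. We show that $\beta_1(Z;\rho)\le c\,d/m$ for all minimal $Z$, with $c$ depending only on $M$. This gives (4.1).

By Lemma 1.4, $Z$ is incompressible. Isotope it to meet the tori minimally. After an isotopy of the fibration of $M_v$, the surface $Z_v=Z\cap M_v$ is horizontal or vertical [Hat, Prop. 1.11]; the empty surface counts as vertical. The Thurston norm is additive under cutting along incompressible tori [EN, Prop. 3.5], so each $Z_v$ is norm minimizing. Let $(N_v,Z_v^-)$ be the part of $(N,Z^-)$ lying over $M_v$.

Suppose that $Z_v$ is horizontal. Its components are parallel and have negative Euler characteristic. They are coherently oriented, since otherwise we could delete two of them. Hence $N_v$ is a product with bottom $Z^-_v$, and $H_*(N_v,Z_v^-)=0$. If $Z$ meets one of the tori, then it is horizontal on at least one side, so it meets this torus in coherently oriented circles.

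Suppose that $Z_v$ is vertical. Then $(N_v,Z^-_v)$ is a circle bundle over a pair $(P,P^-)$, where $P$ is $S_v$ cut along essential arcs and circles, and $\chi(P,P^-)=\chi(S_v)$. By coherence, each arc of $\partial P$ coming from $\partial S_v$ joins the bottom to the top. So the boundary of every disc component of $P$ contains an arc of $P^-$, and every component $P_i$ satisfies $\chi_i=\chi(P_i,P_i\cap P^-)\le0$. At most $|\chi(S_v)|$ components have $\chi_i<0$. A component with $\chi_i=0$ is a rectangle or an annulus. An annulus bounded by two bottom circles or by two top circles is excluded by admissibility. Thus a component with $\chi_i=0$ either is a product over its bottom or contains a circle of $\partial S_v$.

Each pair $(P_i,P_i\cap P^-)$ has a relative cell model with at most one 0-cell and one 2-cell, hence with at most $|\chi_i|+4$ cells. Products need no cells. So $(P,P^-)$ has a model with at most $\nu_v=5|\chi(S_v)|+4b_0(\partial S_v)$ cells, and $h_1(N_v,Z_v^-)\le\nu_vd/m$.

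Now apply the Mayer--Vietoris sequence. A torus meeting $Z$ is cut into products and contributes nothing. A torus missing $Z$ contributes at most its $h_0$, which is at most $d/m$. So we may take for $c$ the sum of $\sum_v\nu_v$ and the number of tori. Theorem 2 is proved.

\sect{5. Proof of Theorem 3}

We pass from the representations of Theorem 2 to arbitrary unitary ones by the eigenvalue count underlying L\"uck's approximation theorem [Lu].

\sub{5.1.} Put $n=k\ell$ and $c=3\ell$, so that $L=c^{5n}$. The pair $(A_k,A_0)$ has $n$ relative triangles. Choose lifts of its simplices to the universal covering of $M$. The Laplacian $D=\partial_2^*\partial_2+\partial_3\partial_3^*$ of the relative chain complex is then an $(n\times n)$-matrix over $\Z[\pi]$. For unitary $\rho$, the operator $\rho(D)$ is positive semi-definite, and its kernel has dimension $\beta_k(Y;\rho)$.

An edge lies in at most $\ell$ triangles, and a triangle lies in at most two tetrahedra. So the two summands of $\rho(D)$ have norms at most $3\ell$ and $8$, respectively. Their images are orthogonal, so the spectrum of $\rho(D)$ lies in $[0,c]$. Write the sum of the diagonal entries of $(1-D/c)^L$ as $\sum_\gamma p_\gamma\gamma\in\Q[\pi]$. Then
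\[
\beta_k(Y;\rho)\ \le\ \tr\rho\big((1-D/c)^L\big)=\sum_\gamma p_\gamma\tr\rho(\gamma). \tag{5.1}
\]
The entries of $D$ connect only triangles with a common edge. Hence each $\gamma$ with $p_\gamma\ne0$ is freely homotopic to an edge loop of length $\le L$. In each row of $1-D/c$, the absolute values of the coefficients add up to at most $3$. Therefore $\sum_\gamma|p_\gamma|\le n3^L$.

\sub{5.2.} Note that $k>e$. Put $\varepsilon=1/(8k)$. Choose a finite quotient $G$ of $\pi$ whose kernel lies in $\pi_\varepsilon$ and contains no $\gamma\ne1$ with $p_\gamma\ne0$. The regular representation $\lambda$ of $G$ is induced from $\pi_\varepsilon$, and for it the trace in (5.1) equals $|G|p_1$. We estimate this trace using the $n|G|$ eigenvalues of $\lambda(D)$.

By Theorem 2, fewer than $(e+\frac14)|G|$ of them are zero. The product of the non-zero ones is a positive integer, because $\lambda(D)$ is an integer matrix. If $q$ of them lie in $(0,c^{-4n}]$, then $c^{-4nq}c^{n|G|}\ge1$, so $q\le|G|/4$. Each larger eigenvalue contributes at most $\exp(-Lc^{-4n-1})=\exp(-c^{n-1})<1/(4n)$ to the trace. Altogether, $p_1<e+\frac34$.

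For $\rho$ as in the theorem, (5.1) now gives
\[
\beta_k/d\ \le\ p_1+n(3/4)^L\ <\ e+1\ \le\ k .
\]
On the other hand $\beta_k/d\ge e$ by (3.2). Thus $\lfloor\beta_k/d\rfloor=e$, as claimed.

\sect{6. Proof of Theorem 4}

\sub{6.1. Part (a).} Let $M=P\times S^1$, where $P$ is a pair of pants. Let $Y$ be the product of $S^1$ with an arc joining two different circles of $\partial P$, and let $\psi$ be the dual class. It is primitive and has norm $0$. Take $K=\Q$. Let $\rho_0$ be the trivial character, and let $\rho_1$ be the character equal to $1$ on $\pi_1(P)$ and to $-1$ on the generator of $\pi_1(S^1)$. By the K\"unneth formula, $r=1$ and $\kappa=0$ for $\rho_0$, while $r=\kappa=0$ for $\rho_1$.

We add tubes to $Y$ while keeping $\kappa=0$ for $\rho_0$. Suppose that $Y$ and $M\backslash Y$ are connected and that $\kappa=0$ for $\rho_0$. By Lemma 2.2, $H_1(A_1,A_0;\Q)=\Q$. Choose an embedded arc in $N_1$ with both ends on the bottom which represents a non-zero element of this group. Let $B$ be a thin regular neighborhood of the union of $A_0$ and this arc. Both maps
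\[
H_1(B,A_0;\Q)\to H_1(A_1,A_0;\Q),\qquad H_1(A_0;\Q)\to H_1(A_1;\Q)
\]
are injective. So $H_1(B;\Q)$ injects into $H_1(A_1;\Q)$, which injects into $H_1(\hat M;\Q)$. The surface given by $\Fr B$ therefore has the same properties as $Y$, and its Euler characteristic is $\chi(Y)-2$.

After $e$ steps we have $\chi(Y)=-2e$, and $\kappa=0$ for $\rho_0$. By Lemma 2.3, $\kappa=e$ for $\rho_1$. The sum of $r$ copies of $\rho_0$ and $d-r$ copies of $\rho_1$ has the required properties. The last claim of (a) follows from Lemma 2.2.

\sub{6.2. The manifold for part (b).} By a theorem of Myers [My], every compact connected orientable 3-manifold without boundary spheres contains a knot whose exterior is irreducible and has incompressible boundary. Take the exterior of such a knot in a handlebody of genus $g$, and double it along the boundary torus. We obtain an irreducible cobordism $N^\circ$ from a closed surface $F$ of genus $g$ to itself. Its boundary is incompressible, and its two ends are separated by a torus.

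By the Lickorish--Wallace theorem for manifolds with boundary, surgery on some link in $N^\circ$ yields $F\times[0,1]$. Adding one more component by Myers' theorem, we may assume that the exterior $E$ of this link is irreducible and has incompressible boundary. Let $J$ be the exterior of a hyperbolic knot with Alexander polynomial $1$, such as the Kinoshita--Terasaka knot. Glue a copy of $J$ to each torus of $\partial E$, matching the longitude of $J$ with the meridian of the link. The resulting cobordism $N$ is irreducible and has incompressible boundary. Identifying its two ends gives a closed irreducible manifold $M$. Let $\psi$ be the class dual to $F$.

Let $\bar E\subset M$ be the image of $E$. By [EN, Prop. 3.5], $\|\psi\|\ge\|\psi|_{\bar E}\|$. Since $\psi$ vanishes on $\partial\bar E$, the latter norm is attained on a closed surface. A Dehn filling of $\bar E$ is a bundle over $S^1$ with fiber $F$, and there this surface is homologous to $F$. Hence $\|\psi\|=2g-2$.

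\sub{6.3. The representations.} For $m\ge2$, the $m$-fold cyclic covering $M_m$ of $M$ is a cycle of $m$ copies of $N$. Replace one of them by $N^\circ$, and call the result $M_m^\circ$. This manifold is irreducible. It contains copies of $J$ with incompressible boundary, so it is not a graph manifold. Each $J$ maps onto a solid torus by a map which is a homeomorphism on the boundary and a homology equivalence over $\Z[\Z]$. Applying these maps in the replaced copy of $N$, we get a degree one map $f:M_m\to M^\circ_m$. By the Mayer--Vietoris sequence, $f$ induces an isomorphism in homology with any local coefficients coming from $M_m^\circ$. The pull-back of $\psi$ to $M_m$ equals $f^*\psi^\circ$, where $\psi^\circ$ is dual to $m$ copies of a torus.

Represent each element of $\Gamma$ by a loop crossing $F$ at most $a$ times. Of the $m$ lifts of this loop to $M_m$, at most $a+1$ meet the replaced copy of $N$. Any other lift which is closed is non-contractible in $M_m^\circ$, because the union of the remaining copies of $N$ is $\pi_1$-injective there. By residual finiteness and Sect. 4.3, there is a finite regular covering $X\to M_m^\circ$ in which none of these finitely many non-contractible loops has a closed lift, and in which the pull-back $\theta$ of $\psi^\circ$ has a fibered direction $\xi$.

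Consider the homology of $X$ over $\C(s)[t^{\pm1}]$ twisted by $t^\theta s^\xi$. By Lemma 4.2(a), it is torsion and $\delta=\|\theta\|=0$. Since $X$ is not a torus bundle, $\|\xi\|>0$. So $\xi$ is non-zero on $\Ker\theta$, and $H_0=0$. The same holds for the dual character, so $H_2=0$ by Poincar\'e duality. As $H_3=0$ and $\delta=0$, we get $H_1=0$ as well. The chain complex is thus contractible. A contraction involves only finitely many denominators from $\C[s]$, so the complex remains contractible when $s$ is replaced by a suitable root of unity $\zeta$.

Let $X^*\to M_m$ be the pull-back of $X$ along $f$. It is connected, since $f$ is onto on fundamental groups. Pull the character $\zeta^\xi$ back to $\pi_1(X^*)$, and let $\rho$ be the induced representation of $\pi$. It is unitary with finite image, and its dimension $d$ is the degree of $X^*\to M$. By Shapiro's lemma,
\[
H_*(M;\Lambda^d)=H_*(X^*;\Lambda)=H_*(X;\Lambda)=0 .
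\]
For $\gamma\in\Gamma$, the number $|\tr\rho(\gamma)|$ is at most the number of closed lifts of $\gamma$ to $X^*$, which is at most $(a+1)d/m$. It remains to take $m\ge(a+1)/\eta$.

\sect{7. Special cases}

\sub{7.1. Turaev's inequality.} Theorem 1 of [Tu2] allows any compact connected orientable $M$ and any $\psi\ne0$, and assumes that $d=1$ and $r=0$. Filling boundary spheres with balls changes neither side of the inequality. After this is done, the relation $r\ge-\chi(M)$ forces $\partial M$ to consist of tori. The reduction to primitive $\psi$ is in [Tu2, Sect. 4.1]. For primitive $\psi$, the modules $H_0$ and $H_2$ are computed in [Fr, Sect. 4]. If $\varphi(\pi)$ is not cyclic, then $\delta=\rk_KH_1(M;\Lambda)$. If it is cyclic, then $\delta$ is smaller than this rank by $2$ for closed $M$ and by $1$ otherwise. Thus (0.4) adds the term $|\kappa-\kappa'|$ to Turaev's bound in both cases.

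\sub{7.2. Kitayama's inequality.} Let $K$ be commutative, $\varphi=t^\psi\rho$ and $r=0$. Compute the Reidemeister torsion of $M$ using the lifts of the cells to $A_0\backslash A_{-1}$. Up to a constant, it is the alternating product of the orders of the $K[z]$-modules $H_i(A_0)$. By the proof of Lemma 2.3, its lowest and highest degrees in $z$ are $\kappa$ and $\kappa+\delta$. Multiply it by $z^{d\chi(Y)/2}$. By (2.4), these degrees become
\[
-\tfrac12(\delta+\kappa'-\kappa)\qquad\text{and}\qquad\tfrac12(\delta+\kappa-\kappa'). \tag{7.1}
\]

Suppose that $Y$ meets every boundary torus, in coherently oriented circles, and that $r=0$ also for the trivial character over $\Q$. For this character, Poincar\'e duality in $N_1\cup\dots\cup N_k$ gives $h_2(A_k,A_0)=h_1(A_0',A_k')$, and hence $\kappa=\kappa'$. So our normalization multiplies the twisted torsion by the $d$-th power of the monomial which centers the untwisted one.

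For the exterior of a knot in $S^3$, this is, up to a constant, Kitayama's normalized invariant $\widetilde\Delta_\rho$, see [Ki, Sect. 5]. He proved that its highest degree satisfies $2\,\text{h-deg}\,\widetilde\Delta_\rho\le d(2g_f-1)$, where $g_f$ is the free genus [Ki, Theorem 6.6]. Friedl and Vidussi [FV1] asked whether this bound can distinguish the free genus from the genus $g$. It cannot. By (7.1) and (0.4), for every non-trivial knot and every $\rho$ with $\widetilde\Delta_\rho\ne0$,
\[
2\,\text{h-deg}\,\widetilde\Delta_\rho\ \le\ d\,(2g-1).
\]

\sub{7.3. An example with $d=1$.} The two-bridge link $6^2_3$, suitably oriented, has Alexander polynomial $2uv-u-v+2$. Let $M$ be the exterior of the connected sum of $n$ copies of this link along their first components. Its Alexander polynomial is
\[
(u-1)^{n-1}\prod_{i=1}^n(2uv_i-u-v_i+2).
\]
Let $\psi(u)=1$ and $\psi(v_i)=0$. This class is non-zero on all boundary tori. The untwisted torsion $(t-1)^{n-1}(t+1)^n$ occupies the degrees from $0$ to $2n-1$. Define $\varphi$ over $\Q$ by $\varphi(u)=t$ and $\varphi(v_i)=2$. With the same lifts of cells, its torsion is $3^nt^n(t-1)^{n-1}$, which occupies the degrees from $n$ to $2n-1$. By (7.1), $\delta=n-1$ and $|\kappa-\kappa'|=n$. For this $\varphi$, Turaev's theorem gives $\|\psi\|\ge n-1$, while (0.4) gives $\|\psi\|\ge2n-1$.

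\sub{7.4. Boundary of higher genus.} Let $M$ be irreducible with non-empty incompressible boundary of arbitrary genus. Its double $DM$ is closed and irreducible. The pull-back $D\psi$ of $\psi$ under the folding map satisfies $\|D\psi\|=2\|\psi\|$. Indeed, a surface in $M$ can be doubled, and an incompressible surface in $DM$ can be isotoped so that $\partial M$ cuts no discs from it. Applied to $DM$, Theorems 1--3 therefore estimate and compute the Thurston norm of $M$.

\sect{Bibliography}

[Ag] I. Agol, {\it Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, 3-manifold groups. European Math. Soc., Z\"urich, 2015.

[BD] D. Burghelea, T. Dey, {\it Persistence for circle valued maps}, arXiv:1104.5646.

[Co] T. Cochran, {\it Noncommutative knot theory}, Algebr. Geom. Topol. 4 (2004), 347--398.

[EN] D. Eisenbud, W. Neumann, Three-dimensional link theory and invariants of plane curve singularities. Ann. of Math. Studies 110, Princeton Univ. Press, 1985.

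[Fr] S. Friedl, {\it Reidemeister torsion, the Thurston norm and Harvey's invariants}, Pacific J. Math. 230 (2007), 271--296.

[FK1] S. Friedl, T. Kim, {\it The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology 45 (2006), 929--953; see also math.GT/0505594.

[FK2] S. Friedl, T. Kim, {\it Taut sutured manifolds and twisted homology}, Math. Res. Lett. 20 (2013), 289--303.

[FL] S. Friedl, W. L\"uck, {\it $L^2$-Euler characteristics and the Thurston norm}, Proc. London Math. Soc. 118 (2019), 857--900.

[FN] S. Friedl, M. Nagel, {\it Twisted Reidemeister torsion and the Thurston norm: graph manifolds and finite representations}, Illinois J. Math. 59 (2015), 691--705.

[FV1] S. Friedl, S. Vidussi, {\it A survey of twisted Alexander polynomials}, in: The mathematics of knots, Springer, 2011, 45--94; arXiv:0905.0591.

[FV2] S. Friedl, S. Vidussi, {\it A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds}, J. Eur. Math. Soc. 15 (2013), 2027--2041.

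[FV3] S. Friedl, S. Vidussi, {\it The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015), 87--102.

[Ga] D. Gabai, {\it Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

[Har] S. Harvey, {\it Higher-order polynomial invariants of 3-manifolds giving lower bounds for the Thurston norm}, Topology 44 (2005), 895--945.

[Hat] A. Hatcher, Notes on basic 3-manifold topology. Lecture notes, Cornell University.

[Her] G. Herrmann, {\it Sutured manifolds and $\ell^2$-Betti numbers}, arXiv:1804.09519.

[Ja] N. Jacobson, The theory of rings. Amer. Math. Soc., New York, 1943.

[Ka] O. Kakimizu, {\it Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992), 225--236.

[KL] M. Kapovich, B. Leeb, {\it 3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

[Ki] T. Kitayama, {\it Normalization of twisted Alexander invariants}, Internat. J. Math. 26 (2015); arXiv:0705.2371.

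[Lu] W. L\"uck, {\it Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

[McM] C. McMullen, {\it The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.

[My] R. Myers, {\it Simple knots in compact, orientable 3-manifolds}, Trans. Amer. Math. Soc. 273 (1982), 75--91.

[ST] M. Scharlemann, A. Thompson, {\it Finding disjoint Seifert surfaces}, Bull. London Math. Soc. 20 (1988), 61--64.

[Th] W. Thurston, {\it A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

[Tu1] V. Turaev, Introduction to combinatorial torsions. Birkh\"auser, Basel, 2001.

[Tu2] V. Turaev, {\it A homological estimate for the Thurston norm}, math.GT/0207267.

\end{document}
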